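\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\size}[1]{\mathrm{B}(#1)}
\newcommand{\best}[1]{\mathrm{B}_{\min}(#1)}
\newcommand{\cX}{\overline{X}}
\newcommand{\gate}[1]{\mathrm{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cubic Rank-Width: Quantum Circuit Analysis without a Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  FeynmanDD analyzes a quantum circuit by counting on a decision diagram for the
  phase of its path sum.
  Its cost depends on a variable order, and the rank-width theory that controls
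  this cost does not cover native CCZ, Toffoli or fSim gates.
  We extend the cut-rank of graphs to all three gate sets of FeynmanDD.
  The extension is submodular, computable in polynomial time, and within a
  constant factor of the logarithm of the Schmidt rank.
  It gives a deterministic algorithm that, from the circuit alone, computes
  amplitudes and checks equivalence in time polynomial in the circuit size and in
  the size of the smallest FeynmanDD over all variable orders.
  Exact sampling satisfies the same kind of bound, and a quasi-polynomial bound
  holds for every fixed degree and modulus.
  We also exhibit circuits on which the algorithm takes polynomial time although
  every variable order gives a diagram of superpolynomial size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ordered binary decision diagrams (BDDs)~\cite{Bry86} make counting easy once a
small diagram is at hand.
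Whether the diagram is small depends on the order of its variables.
The best order is NP-hard to find~\cite{BW96}, and the optimal size is hard to
approximate within any constant factor~\cite{Sie02}.

Wang, Cheng, Yuan and Ji brought BDD counting to quantum circuits with
FeynmanDD~\cite{WCYJ25}.
They write an amplitude as a \emph{sum-of-powers} (SOP)
$\frac{1}{\sqrt R}\sum_y\omega^{f(y)}$ and represent $f$ by a multi-terminal BDD.
Given a diagram of size $\size f$, an amplitude costs time linear in $\size f$,
and a sample costs time quadratic in it.
The method supports Hadamard--CCZ circuits, Clifford+T circuits and the Google
gate set with fSim.
Heuristics are used both to choose the order and to build the diagram.

Later work supplied guarantees for \emph{graph-like} SOPs, in which every
nonlinear term contributes a sign $(-1)^{y_iy_j}$.
Cheng et al.~\cite{CWD25} bounded the diagram in terms of the linear rank-width of
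the variable graph.
De Colnet et al.~\cite{dCG26} and Kuyanov and Kissinger~\cite{KK26} evaluate such
sums in time $4^k$, up to polynomial factors, from a rank-decomposition of width
$k$; see also~\cite{CL26}.
Geerts et al.~\cite{GHL26} combine local cut-rank with separator symmetry.
The rank-width analysis needs a graph.
Ref.~\cite{CWD25} sets fSim aside and bounds the diagram for CCZ gates only on a
constructed family with a known order.
Compiling CCZ gates into phase gadgets restores a graph, but it can raise the
width from logarithmic to linear (\cref{sec:compare}).
This leaves the following question.
\emph{If some variable order gives a circuit a small FeynmanDD, can the circuit be
simulated efficiently by an algorithm that does not know the order?}

\textbf{Key Contributions.}
We show that it can, for all three gate sets of~\cite{WCYJ25} and for circuits
that mix them.

The first contribution is a cut function $\mu$ for the SOPs of these circuits.
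On graph-like SOPs it equals the usual cut-rank.
In general it is symmetric, submodular, computable in polynomial time, and within
a constant factor of the logarithm of the Schmidt rank of the tensor $\omega^f$.
The difficulty is to have these properties together, because the natural
condition for a cubic phase to split across a cut is not bilinear.
We define $\mu$ through two coupled pairs of subspaces, and show that an optimum
lies in a region where the condition becomes bilinear.
Computing $\mu$ then reduces to noncommutative rank.
We call the branch-width $w(f)$ of $\mu$ the \emph{cubic rank-width} of $f$.

The second contribution is the algorithm (\cref{thm:main}).
Let $\best f$ be the least diagram size over all orders.
Let $\chi(f)\le\best f$ be the least bond dimension of a tree tensor network for
$\omega^f$ over all trees.
Given only $f$, we evaluate the SOP deterministically in time
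\[
  2^{O(w(f))}\le\chi(f)^{O(1)}\le\best f^{O(1)},
\]
up to a polynomial in the circuit size.
For graph-like SOPs such a guarantee follows from~\cite{OS06,dCG26,KK26}, and there
we recover the $4^k$ bound without improving it.
To our knowledge, no such guarantee was known with native CCZ, Toffoli or fSim
gates.
Our constants in the exponent are large, and we make no claim about practical
performance.

Finally, we treat every other gate set of fixed degree and modulus, with a bound
quasi-polynomial in $\chi(f)$.
We also remove the quadratic sampling overhead of FeynmanDD, and separate the new
algorithm from FeynmanDD under its best order.

\textbf{Outline.}
The cut function is developed in \cref{sec:cut} and turned into an algorithm in
\cref{sec:alg}.
Higher degrees are handled in \cref{sec:general}.
\Cref{sec:app} covers simulation and equivalence checking, and \cref{sec:compare}
proves the separation.

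\section{Preliminaries}\label{sec:pre}

\subsection{Sums-of-Powers}

Let $\omega=e^{2\pi i/r}$, and let $f:\bin^N\to\ZZ_r$ be a multilinear polynomial
given by its coefficients, with $N\ge2$.
We evaluate weighted sums
\[
  S_\theta(f)=\sum_{y\in\bin^N}\omega^{f(y)}\prod_{i=1}^N\theta_i(y_i).
\]
Weights in $\bin$ pin variables, and complex weights account for arbitrary
diagonal single-qubit gates.
We count arithmetic operations, and $O^*$ hides a polynomial in the input size.
For weights in $\bin$, all intermediate values lie in $\ZZ[\omega]$ and have
polynomial bit length, so the bounds also hold for bit operations.
Logarithms are to base two.

The gate sets of~\cite{WCYJ25} are
$\mathcal Z=\{\gate H,\gate Z,\gate{CZ},\gate{CCZ}\}$,
$\mathcal T=\{\gate{CNOT},\gate H,\gate T\}$ and
$\mathcal G=\{\sqrt{\gate X},\sqrt{\gate Y},\sqrt{\gate W},
\gate{fSim}(\frac\pi2,\frac\pi6),\gate{iSWAP}\}$.
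CNOT and Toffoli are expanded into gates of $\mathcal Z$.
Each \emph{branching} gate $\gate H,\sqrt{\gate X},\sqrt{\gate Y},\sqrt{\gate W}$
labels its output wire with a new variable and contributes a factor $1/\sqrt2$.
The other gates keep or swap the labels.
For the common modulus $24$, the nonlinear terms are $12y_iy_jy_l$ for CCZ,
$10y_iy_j$ for fSim, and $12y_iy_j$ otherwise.

We call $f$ \emph{standard} if $r=24$, its degree is at most three, its quadratic
coefficients are even, and its cubic coefficients are multiples of $12$.
This class is closed under addition, negation, substitution of constants and
identification of variables.
It therefore contains all the SOPs that~\cite{WCYJ25} derives for amplitudes,
probabilities and traces, before or after the simplification used there.

\subsection{Decompositions and Decision Diagrams}

A \emph{decomposition} is a rooted binary tree whose leaves are the elements of
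$[N]$.
We write $X_t$ for the set of leaves below a node $t$, and $\cX=[N]\setminus X$.
The \emph{width} of the decomposition under a set function $\mu$ is
$\max_t\mu(X_t)$, and the least width is the \emph{branch-width} of $\mu$.
A \emph{connectivity function} is an integer-valued $\mu$ with $\mu(\emptyset)=0$,
$\mu(X)=\mu(\cX)$, and
$\mu(X\cap X')+\mu(X\cup X')\le\mu(X)+\mu(X')$.

The basic example is the cut-rank $X\mapsto\rank H[X,\cX]$ of a symmetric matrix
$H$ over a field~\cite{OS06,KR13}.
It equals $|X|-\dim\mathcal K_X$, where $\mathcal K_X$ consists of the vectors $u$
such that $u$ and $uH$ are supported in $X$.
Submodularity follows from
\begin{equation}\label{eq:kernels}
  \mathcal K_X\cap\mathcal K_{X'}=\mathcal K_{X\cap X'},\qquad
  \mathcal K_X+\mathcal K_{X'}\subseteq\mathcal K_{X\cup X'}.
\end{equation}

Let $M_X$ be the complex matrix $(\omega^{f(x,y)})$ with rows $x\in\bin^X$ and
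columns $y\in\bin^{\cX}$.
We define $\chi(f)$ as the branch-width of $X\mapsto\rank M_X$.
Its logarithm is the Schmidt-rank width~\cite{VDVB07} of the path tensor
$\omega^f$, which should not be confused with the state of the circuit.
If $X$ is a prefix of a variable order, distinct rows of $M_X$ are distinct
subfunctions, and so are represented by distinct BDD nodes.
A singleton $X$ has $\rank M_X\le\min(2,\best f)$.
The decomposition that adds one variable at a time thus gives
$\chi(f)\le\best f$.

\subsection{Algebraic and Algorithmic Tools}

The rank of an entrywise product of matrices is at most the product of their
ranks.
For a matrix $E$ over $\ZZ_m$ and a primitive $m$-th root of unity $\eta$, the
\emph{character matrix} $(\eta^{x^TEy})_{x,y}$, indexed by all vectors over
$\ZZ_m$, has rank equal to the size of the row span of $E$.
This holds because distinct characters are linearly independent.

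We use two deterministic polynomial-time algorithms.
The first minimizes a submodular function given by a value oracle~\cite{Sch00}.
The second takes a list of bilinear forms over $\F_2$ and finds subspaces $U,V$
that maximize $\dim U+\dim V$ subject to all the forms vanishing on $U\times V$.
This \emph{maximum vanishing subspace problem} is the constructive version of
noncommutative rank~\cite{FR04}.
It was solved by Ivanyos, Qiao and Subrahmanyam~\cite{IQS18}, including over small
fields, and again by Hamada and Hirai~\cite{HH21}.

\section{Cut-Rank for Cubic Sums-of-Powers}\label{sec:cut}

\subsection{Differences of the Phase}

Let $f$ be standard.
Write $\omega=\zeta\xi$, where $\zeta=\omega^9$ has order $8$ and $\xi=\omega^{16}$
has order $3$.
Then $\omega^f=\zeta^g\xi^q$, where $g=f\bmod8$ is viewed as a function
$\F_2^N\to\ZZ_8$, and $q=f\bmod3$ is a quadratic polynomial over $\F_3$.
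Let $Q$ be the symmetric matrix of the quadratic coefficients of $q$, and put
$\rho(X)=\rank_{\F_3}Q[X,\cX]$.
This is an ordinary cut-rank, so the work lies in $g$.

We treat $g$ as a nonclassical polynomial in the sense of~\cite{TZ12}.
The operators $D_ug(z)=g(z+u)-g(z)$ commute and satisfy
\begin{equation}\label{eq:cocycle}
  D_{u+v}=D_u+D_v+D_uD_v.
\end{equation}
Write $y_I=\prod_{i\in I}y_i$.
Give a nonconstant term $2^jy_I$ with $j\le2$ the level $|I|+2-j$, and give
constants level $0$.
Then $g$ is an integer combination of terms of level at most $3$.
For $i\in I$ we have $D_{e_i}(2^jy_I)=2^jy_{I\setminus i}-2^{j+1}y_I$, so each
difference along a coordinate lowers the level.
By \cref{eq:cocycle}, all third differences of $g$ are constant and are additive
in each direction.
Hence
\[
  D_uD_vD_ag=4\,\tau(u,v,a)
\]
for a symmetric trilinear form $\tau$ over $\F_2$, which can be computed by
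evaluating $g$.

\subsection{Pairs and Certificates}

We identify $\F_2^X$ with the vectors supported in $X$.
A \emph{pair} for $X$ is $P=(U,V)$, where $U\le\F_2^X$, $V\le\F_2^{\cX}$, and
$\tau(u,v,\cdot)=0$ for all $u\in U$ and $v\in V$.
Its cost is
\[
  |P|=N-\dim U-\dim V=\codim U+\codim V,
\]
with codimensions taken in $\F_2^X$ and $\F_2^{\cX}$.
Let $\sigma(X)$ be the least cost, and call a pair that attains it \emph{optimal}.

As is usual for vanishing subspaces~\cite{HH21}, pairs can be uncrossed.
If $P$ and $P'$ are pairs for $X$ and $X'$, then
\[
  P\wedge P'=(U\cap U',\,V+V'),\qquad P\vee P'=(U+U',\,V\cap V')
\]
are pairs for $X\cap X'$ and $X\cup X'$, and
\begin{equation}\label{eq:modular}
  |P\wedge P'|+|P\vee P'|=|P|+|P'|.
\end{equation}

A pair accounts only for the cubic interaction across the cut.
For $\zeta^g$ to factor on cosets we need the stronger condition $D_uD_vg=0$, and
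$D_uD_vg$ is not bilinear in $(u,v)$.
We therefore impose this condition on one half of each of two pairs.

\begin{definition}
  A \emph{certificate} for $X$ consists of two pairs $(U_1,V_2)$ and $(U_2,V_1)$
  for $X$ such that $D_uD_vg$ is the zero function for all $u\in U_1$ and
  $v\in V_1$.
  Let $\kappa(X)$ be the least total cost of a certificate, and set
  $\mu(X)=\kappa(X)+2\rho(X)$.
  The \emph{cubic rank-width} $w(f)$ is the branch-width of $\mu$.
\end{definition}

Exchanging each $U_i$ with $V_i$ shows that $\kappa$ is symmetric.
Taking $U_1=U_2=0$ and $V_1=V_2=\F_2^{\cX}$ gives $\kappa(X)\le2|X|$.
For submodularity, take optimal certificates for $X$ and $X'$, and apply $\wedge$
to their first pairs and to their second pairs.
If $u\in U_1\cap U_1'$, $v\in V_1$ and $v'\in V_1'$, then \cref{eq:cocycle} gives
\[
  D_uD_{v+v'}g=D_uD_vg+D_uD_{v'}g+D_v(D_uD_{v'}g)=0.
\]
So the result is a certificate for $X\cap X'$.
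Likewise $\vee$ gives a certificate for $X\cup X'$.
By \cref{eq:modular}, their costs add up to $\kappa(X)+\kappa(X')$.

\subsection{Computing the Cut Function}

First compute an optimal pair $P^*=(U^*,V^*)$ for $X$.
This is a maximum vanishing subspace problem for the forms
$\tau(\cdot,\cdot,e_l)$, $l\in[N]$.
For $u\in U^*$ and $v\in V^*$, every difference of $D_uD_vg$ vanishes, so this
function is constant.
By \cref{eq:cocycle} the constant is additive in $u$ and in $v$.
Thus
\[
  D_uD_vg=4\beta(u,v)\qquad(u\in U^*,\ v\in V^*)
\]
for a bilinear form $\beta$ over $\F_2$.
Let $b$ be its rank and $U^\circ\le U^*$ its left kernel.

The key step is that some optimal certificate has $U_1\le U^*$ and $V_1\le V^*$.
Given any certificate, replace its pairs by
\[
  (U_1,V_2)\wedge P^*=(U_1\cap U^*,V_2+V^*),\qquad
  (U_2,V_1)\vee P^*=(U_2+U^*,V_1\cap V^*).
\]
Every pair for $X$ costs at least $|P^*|$, so by \cref{eq:modular} neither
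replacement raises the cost.
The spaces $U_1$ and $V_1$ only shrink, so the result is still a certificate.

For certificates of this kind, the extra condition is just $\beta(U_1,V_1)=0$.
Consider the bilinear forms
\[
  \beta(u_1,v_1),\qquad \tau(u_1,v_2,e_l),\qquad \tau(u_2,v_1,e_l)\qquad(l\in[N])
\]
in $(u_1,u_2)\in U^*\oplus\F_2^X$ and $(v_1,v_2)\in V^*\oplus\F_2^{\cX}$.
Such a certificate gives vanishing subspaces $U_1\oplus U_2$ and $V_1\oplus V_2$.
Conversely, each form reads only one component from each side.
The four projections of any two vanishing subspaces therefore form a certificate,
and their total dimension is at least as large.
Hence $\kappa(X)$ is $2N$ minus the optimum of a second maximum vanishing subspace
problem.

The same argument gives
\begin{equation}\label{eq:sandwich}
  \max\{2\sigma(X),\ \sigma(X)+b\}\le\kappa(X)\le2\sigma(X)+b.
\end{equation}
Indeed, each pair of a certificate costs at least $\sigma(X)$.
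From $\beta(U_1,V_1)=0$ we get $b\le\dim(U^*/U_1)+\dim(V^*/V_1)$, so
$\sigma(X)+b\le\codim U_1+\codim V_1\le\kappa(X)$.
The upper bound is the cost of the certificate $(U^\circ,V^*),(U^*,V^*)$.

If $f$ is graph-like, its nonlinear terms are all of the form $12y_iy_j$.
Then $\sigma=\rho=0$, and $\beta$ is the adjacency matrix of the cut.
We have proved the following.

\begin{theorem}\label{thm:cut}
  For standard $f$, the function $\mu$ is a connectivity function with
  $\mu(\{i\})\le4$, and it is computable in deterministic polynomial time.
  For graph-like $f$, it is the cut-rank of the variable graph.
\end{theorem}

\subsection{Comparison with the Schmidt Rank}

We need a bound in the spirit of Flanders' theorem~\cite{Fla62,FR04} that is valid
over $\F_2$.
We claim that a linear space of matrices of maximum rank $s$ vanishes on a product
of two subspaces of total codimension at most $4s$.

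For $s=0$ this is clear.
Otherwise take $E$ of rank $s$ in the space, and restrict to its left and right
kernels, which have total codimension $2s$.
Suppose that another member $E'$ has rank $s'$ there.
Choose bases in which $E'$ has an invertible $s'\times s'$ block whose rows and
columns belong to these kernels.
The matrix $E$ is zero on all those rows and columns.
So the Schur complements of this block in $E'$ and in $E'+E$ differ by a matrix of
rank $s$.
Each complement has rank at most $s-s'$, whence $s'\le s/2$.
Induction gives total codimension at most $2s+4(s/2)=4s$, as claimed.

Now fix $X$ and a primitive eighth root of unity $\eta$.
Let $L$ be the rank of $(\eta^{g(x+y)})$, with $x\in\F_2^X$ and $y\in\F_2^{\cX}$.
Up to scaling rows and columns, its submatrix on $U^*\times V^*$ is
$((-1)^{\beta(u,v)})$.
Thus $b\le\log L$.
For any $a$, the matrix $(\eta^{D_ag(x+y)})$ is the entrywise product of a
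permuted copy and a conjugated copy, so it has rank at most $L^2$.
(Differences are used similarly for XOR functions in~\cite{TWXZ13}.)
Since
\[
  D_ag(x+y)=D_ag(x)+D_ag(y)-D_ag(0)+4\tau(x,y,a),
\]
this matrix is a scaled character matrix.
Hence every form $\tau(\cdot,\cdot,a)$ has rank at most $2\log L$ across the cut.
The claim gives $\sigma(X)\le8\log L$, and \cref{eq:sandwich} gives
\begin{equation}\label{eq:17}
  \kappa(X)\le17\log L.
\end{equation}

Put $m=\rank M_X$.
If $q=0$, as for $\mathcal Z\cup\mathcal T$, we take $\eta=\zeta$ and have $L=m$.
In general the entrywise cube of $M_X$ is $(\eta^g)$ with $\eta=\zeta^3$, so
$\kappa(X)\le51\log m$.
The entrywise fourth power of $M_X$ is $((-1)^g\xi^q)$, and $g\bmod2$ is affine.
Up to scaling, this is the character matrix of $Q[X,\cX]$ restricted to $0/1$
vectors.
Every vector over $\F_3$ is a sum of two $0/1$ vectors, so the full character
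matrix is an entrywise product of four matrices of rank at most $m^4$.
Therefore $3^{\rho(X)}\le m^{16}$, which gives $2\rho(X)\le21\log m$.

In the other direction, $\zeta^g$ has rank one on each of the $2^{\sigma(X)+b}$
products of a coset of $U^\circ$ and a coset of $V^*$.
The matrix of $\xi^q$ has rank at most $3^{\rho(X)}$.
By \cref{eq:sandwich}, $m\le2^{\mu(X)}$.
These estimates combine as follows.

\begin{theorem}\label{thm:rank}
  For standard $f$ and every $X$,
  \[
    \log\rank M_X\le\mu(X)\le72\log\rank M_X.
  \]
  In particular $\log\chi(f)\le w(f)\le72\log\chi(f)$.
  For circuits over $\mathcal Z\cup\mathcal T$, the constant $72$ can be replaced
  by $17$.
\end{theorem}

\section{Evaluating a Sum-of-Powers without a Variable Order}\label{sec:alg}

\subsection{Finding a Decomposition}

This step is the algorithm of Oum and Seymour~\cite{OS06}.
We include the argument because our singletons can have value greater than one.
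Let $\mu$ be any connectivity function with $\mu(\{i\})\le c$ for all $i$, and
suppose that its branch-width is at most $w$.
Starting from $[N]$, we repeatedly split a set $X$ with $|X|\ge2$ and
$\mu(X)\le3w+c$ into two nonempty sets that obey the same bound.

If $\mu(X)\le3w$, split off any element.
Otherwise define
\[
  h(B)=\min\{\mu(Z):B\subseteq Z\subseteq\cX\}\qquad(B\subseteq\cX).
\]
This function is computable by submodular minimization.
It is monotone, and it is submodular, as one sees by taking the union and
intersection of minimizers.
Also $h(\emptyset)=0$ and $h(\cX)>3w$.
By submodularity, whenever $h(B)<h(\cX)$ some single element raises $h(B)$.
So we can greedily find $B$ with $h(B)>3w$ and $|B|\le3w+1$.

In a decomposition of width at most $w$, take a lowest node $t$ with
$h(B\cap X_t)>w$.
It is not a leaf, since $h(\{i\})\le\mu(\{i\})\le w$.
Subadditivity gives $h(B\cap X_t)\le2w$, and then $h(B\setminus X_t)>w$.
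By trying all partitions $B=B_1\cup B_2$ and minimizing $\mu$ for each, we
therefore find one, together with a set $Z$, such that
\[
  B_1\subseteq Z\subseteq\overline{B_2},\qquad \mu(Z)\le w<\min\{h(B_1),h(B_2)\}.
\]
The complement of $X\cup Z$ contains $B_2$ and avoids $X$, so
$\mu(X\cup Z)\ge h(B_2)>\mu(Z)$.
Submodularity now gives $\mu(X\cap Z)<\mu(X)$.
The same argument for $\overline Z$ gives $\mu(X\setminus Z)<\mu(X)$.
Neither part equals $X$, so both are nonempty.

There are $N-1$ splits in total.
We try $w=0,1,2,\dots$ until all of them succeed, which gives the following.

\begin{lemma}[after~\cite{OS06}]\label{lem:find}
  Let a connectivity function be computable in polynomial time, with branch-width
  $w$ and values at most $c$ on singletons.
  A decomposition of width at most $3w+c$ can be found in time $O^*(8^w)$.
\end{lemma}

\subsection{Summing along a Decomposition}

Let $f$ be standard, and take a decomposition of width $k$ under $\mu$.
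We cannot list the subfunctions at a cut as a BDD does, since there can be
$2^{\Omega(k^2)}$ of them (\cref{sec:compare}).
Our tables instead record a few linear forms from \emph{both} sides of each cut.

We begin by making the subspaces at different nodes compatible.
If $X\subseteq X'$ and $P,P'$ are optimal pairs for $X,X'$, then $P\wedge P'$ is
optimal for $X$ by \cref{eq:modular}.
Compute an optimal pair $P_t=(U_t^*,V_t^*)$ at each node, and process the tree
from the root down.
At a node $t$ with children $1$ and $2$, replace $P_i$ by $P_i\wedge P_t$ for
$i=1,2$.
Then replace $P_2$ by $P_2\wedge(V_1^*,U_1^*)$, using $X_2\subseteq\overline{X_1}$.
All pairs remain optimal, and now
\[
  U_i^*\le U_t^*,\qquad V_t^*\le V_i^*\quad(i=1,2),\qquad U_2^*\le V_1^*.
\]
The left kernels of the forms $\beta$ consequently satisfy
$U_i^\circ\le U_t^\circ$.

To treat both moduli together, let $\Gamma=\F_2\times\F_3$, and define
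$\Phi(x,x')=\zeta^{g(x)}\xi^{q(x')}$ on $\Gamma^N$.
Place the weights $\theta_i(0)$ and $\theta_i(1)$ on the elements $(0,0)$ and
$(1,1)$ of $\Gamma$, and give the other four elements weight zero.
Then $S_\theta(f)=\sum_{z\in\Gamma^N}\Phi(z)\prod_i\theta_i(z_i)$.
Define subgroups
\[
  \mathcal U_t=U_t^\circ\times\{u\in\F_3^{X_t}:u^TQ[X_t,\overline{X_t}]=0\},\qquad
  \mathcal V_t=V_t^*\times\F_3^{\overline{X_t}}.
\]
They satisfy $\mathcal U_1\oplus\mathcal U_2\le\mathcal U_t$ and
$\mathcal U_2\le\mathcal V_1$.
The second differences of $g$ and $q$ vanish on
$\mathcal U_t\times\mathcal V_t$, which means
\begin{equation}\label{eq:split}
  \Phi(z+u+v)\,\Phi(z)=\Phi(z+u)\,\Phi(z+v)
  \qquad(z\in\Gamma^N,\ u\in\mathcal U_t,\ v\in\mathcal V_t).
\end{equation}
By \cref{eq:sandwich}, their indices satisfy
\begin{equation}\label{eq:index}
  [\Gamma^{X_t}:\mathcal U_t]\cdot[\Gamma^{\overline{X_t}}:\mathcal V_t]\le2^k,
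  \qquad
  [\Gamma^{\overline{X_t}}:\mathcal V_t]\le2^{\sigma(X_t)}\le2^{k/2}.
\end{equation}

The table at $t$ represents the function
\[
  W_t(z)=\sum_{u\in\mathcal U_t}\frac{\Phi(z+u)}{\Phi(z)}
  \prod_{i\in X_t}\theta_i(z_i+u_i).
\]
By \cref{eq:split}, $W_t$ is invariant under translation by $\mathcal V_t$.
The product $\Phi W_t$ is invariant under translation by $\mathcal U_t$.
So it suffices to store $W_t$ at one point of each coset of
$\mathcal U_t\oplus\mathcal V_t$, and any other value is recovered in polynomial
time by linear algebra.

At a leaf, the defining sum has at most six terms.
At an internal node, write $u=a+u_1+u_2$, where $u_i\in\mathcal U_i$ and $a$ ranges
over coset representatives of $\mathcal U_1\oplus\mathcal U_2$ in $\mathcal U_t$.
Since $\mathcal U_2\le\mathcal V_1$, \cref{eq:split} for child $1$ at the point
$z+a$ separates the sums over $u_1$ and $u_2$.
This gives
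\[
  W_t(z)=\sum_a\frac{\Phi(z+a)}{\Phi(z)}\,W_1(z+a)\,W_2(z+a).
\]
The number of terms over the whole table is
\[
  [\Gamma^N:\mathcal U_t\oplus\mathcal V_t]\,
  [\mathcal U_t:\mathcal U_1\oplus\mathcal U_2]
  =[\Gamma^{X_1}:\mathcal U_1]\,[\Gamma^{X_2}:\mathcal U_2]\,
  [\Gamma^{\overline{X_t}}:\mathcal V_t],
\]
which is at most $2^{2k+\sigma(X_t)}\le2^{5k/2}$ by \cref{eq:index}.
At the root $\mathcal U_t=\Gamma^N$, so $S_\theta(f)=\Phi(0)W_t(0)$.

\Cref{thm:cut} and \cref{lem:find} supply a decomposition with $k\le3w(f)+4$.
Together with \cref{thm:rank}, this proves the main result.

\begin{theorem}\label{thm:main}
  Given a standard $f$ and weights $\theta$, and no variable order or
  decomposition, $S_\theta(f)$ can be computed deterministically in time
  $O^*(2^{7.5\,w(f)})$.
  This is polynomial in $N$ and $\chi(f)$, and hence polynomial in $N$ and
  $\best f$.
  Given a decomposition of width $k$, time $O^*(2^{2k+\max_t\sigma(X_t)})$ and
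  space $O^*(2^k)$ suffice.
\end{theorem}

For graph-like SOPs $\sigma=0$, and the last bound is the $O^*(4^k)$
of~\cite{dCG26,KK26}.

\section{Gate Sets of Higher Degree}\label{sec:general}

The SOP framework also admits gates with more controls or finer phases.
We now fix any degree $d\ge2$ and modulus $r$, and let
$f=\sum_{|I|\le d}c_Iy_I$.
Implied constants depend on $d$ and $r$.

For a matrix $C$ over $\ZZ_r$, let $\|C\|$ be the logarithm of the size of its row
span.
The Smith normal form shows that $\|C^T\|=\|C\|$, and that $C$ is a sum of at most
$\|C\|$ outer products.
For a set $X$ and $i,j\ge1$, let $C_{ij}=(c_{I\cup J})$ have its rows indexed by
the $i$-subsets $I$ of $X$ and its columns by the $j$-subsets $J$ of $\cX$.
Put $K(X)=\sum_{i+j\le d}\|C_{ij}\|$.

A decomposition of width $k$ under $K$ permits the usual dynamic program on
equivalence classes~\cite{BTV11,dCG26}.
Call $x,x'\in\bin^X$ equivalent if $f(x,\cdot)-f(x',\cdot)$ is constant.
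This can be tested on the coefficients, and there are at most $2^{K(X)}$ classes.
For each class, store a representative $\hat x$ and the weighted sum of
$\omega^{f(x,0)-f(\hat x,0)}$ over its members $x$.
Replacing the assignment at one child by an equivalent one changes $f$ by a
constant that does not depend on the other variables.
So a parent's table is obtained by combining all pairs of representatives and
merging the equivalent results.
The time is $O^*(\min\{4^k,2^N\})$.
It remains to compare $K$ with the Schmidt rank and with a computable connectivity
function.

\subsection{Slices and Flattenings}

Let $F$ be a multilinear form over $\ZZ_r$ with $i$ left and $j$ right arguments,
where $i+j\le d$.
A \emph{slice} is the matrix that remains after fixing all but one left and one
right argument.
The \emph{flattening} $F^\flat$ is the coefficient matrix whose rows are tuples of
left indices and whose columns are tuples of right indices.
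Suppose that every slice $E$ has $\|E\|\le s$.
We claim that
\begin{equation}\label{eq:slice}
  \|F^\flat\|=O(s^{ij}).
\end{equation}
For three arguments over a large field, an inequality of this kind appears
in~\cite{BCL24}.

The case $i=j=1$ is trivial, so by symmetry assume $i\ge2$ and use induction.
Write $F(u,\mathbf v)$ for the form in the right arguments that results from fixing
the first left argument to $u$ and the others to $\mathbf v$.
For fixed $u$, these forms span a module of logarithmic size
$s_1=O(s^{(i-1)j})$.
For fixed $\mathbf v$, they form a module $F(\cdot,\mathbf v)$ of logarithmic size
$s_2=O(s^j)$.

Start with the module $\mathcal L=0$.
While some $F(u,\mathbf v)$ lies outside $\mathcal L$, add to $\mathcal L$ the span
of $F(u,\cdot)$.
A nonzero multi-additive map of $i-1$ arguments is nonzero on at least a
$2^{1-i}$ fraction of its inputs.
So in each round, for that fraction of the tuples $\mathbf v$, the size of
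$(F(\cdot,\mathbf v)+\mathcal L)/\mathcal L$ at least halves, and it never grows.
The average logarithm of this size is initially at most $s_2$.
Hence there are at most $2^{i-1}s_2$ rounds.
At the end $\mathcal L$ is the row span of $F^\flat$, and
$\log|\mathcal L|\le2^{i-1}s_1s_2$.
This proves \cref{eq:slice}.

\subsection{Bounding the Coefficient Matrices}

Suppose that $\rank M_X\le2^k$ with $k\ge1$, and that $f$ has degree at most $e$.
Fix $i+j=e$.
Color the elements of $X$ with $i$ colors and those of $\cX$ with $j$ other colors,
independently at random.
The terms of $f$ with one variable of each color define a multilinear form
$F(z_1,\dots,z_e)$, where $z_l$ is a vector on the $l$-th color class.
For $0/1$ vectors, inclusion--exclusion gives
\[
  F(z_1,\dots,z_e)=\sum_{A\subseteq[e]}(-1)^{e-|A|}
  f\Bigl(\sum_{l\in A}z_l\Bigr).
\]
Every vector over $\ZZ_r$ is a sum of $r-1$ vectors with $0/1$ entries.
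So $\omega^F$, as a matrix indexed by its left and right arguments, is an entrywise
product of at most $(2r)^e$ matrices of rank at most $2^k$.
It contains the character matrix of each slice $E$, whence $\|E\|=O(k)$.
By \cref{eq:slice}, $\|F^\flat\|=O(k^{ij})$ for every coloring.

The matrix $F^\flat$ is a submatrix of $C_{ij}$.
Each row is kept with probability at least $i^{-i}$, each column is kept with
probability at least $j^{-j}$, and the rows are chosen independently of the
columns.
Order the rows and write $\|C_{ij}\|$ as the sum of their successive increments.
The increment of a kept row can only grow when earlier rows are deleted.
Applying this to rows and then to columns gives
$\mathbb E\|F^\flat\|\ge i^{-i}j^{-j}\|C_{ij}\|$.
Hence $\|C_{ij}\|=O(k^{e^2/4})$.

Let $f_e$ be the degree-$e$ part of $f$.
Across the cut, $\omega^{-f_e}$ has logarithmic rank at most
$\sum_{i+j=e}\|C_{ij}\|$.
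We can therefore repeat the argument for $f-f_e$, with $O(k^{e^2/4})$ in place of
$k$.
After fewer than $d$ repetitions we obtain
\begin{equation}\label{eq:K}
  K(X)=O\bigl((1+\log\rank M_X)^{\gamma}\bigr),\qquad
  \gamma=\prod_{e=2}^d\frac{e^2}{4}.
\end{equation}

\subsection{A Connectivity Function from Random Slices}

For $2\le e\le d$, define the symmetric multilinear form
\[
  F_e(z_1,\dots,z_e)=\sum_{l_1,\dots,l_e\text{ distinct}}
  c_{\{l_1,\dots,l_e\}}\,z_{1,l_1}\cdots z_{e,l_e},
\]
and let $H_e(z)$ be the symmetric matrix of $F_e(\cdot,\cdot,z_3,\dots,z_e)$.
For each maximal prime power $p^a$ dividing $r$, choose $z$ uniformly over the
Galois ring $\ZZ[t]/(p^a,\pi(t))$.
Here $\pi$ is monic of degree $\ell=\Theta(N)$ and irreducible modulo $p$.
Let $\nu(X)$ be the sum, over $p$ and $e$, of the composition length of the row
span of $H_e(z)[X,\cX]$ over this ring.

The Smith normal form computes $\nu$ in polynomial time and shows that it is
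symmetric.
\Cref{eq:kernels}, with length in place of dimension, shows that it is submodular.
It is $O(1)$ on singletons.
Splitting each $z_l$ into its parts on $X$ and $\cX$ writes $H_e(z)[X,\cX]$ as a
sum of $2^{e-2}$ matrices of the form $AC_{ij}A'$.
Hence $\nu(X)=O(K(X))$ for every choice of $z$.

For a converse, lift the entries to $\ZZ[t]/(\pi)$.
By the Smith normal form, the length in question is $\max_{j\ge0}(ja-v_j)$, where
$v_j$ is the least $p$-adic valuation of a $j\times j$ minor and $v_0=0$.
As an integer polynomial in $z$, a nonzero minor is $p^v$ times a polynomial that
is nonzero modulo $p$.
Its valuation is at least $v$ at every point.
By the Schwartz--Zippel lemma, it equals $v$ at the random point except with
probability $dN/p^\ell$.
Each $H_e$ has at most $4^N$ minors.
So for suitable $\ell$, with probability at least $1-2^{-N}$, the random point
gives at least as large a length as every integer point, for all $X$, $p$ and $e$
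at once.

In that event, restrict $i$ arguments of $F_e$ to $X$ and the other $j$ to $\cX$.
Each slice $E$ of the resulting form is a value of $H_e[X,\cX]$ at an integer
point, so $\|E\|=O(\nu(X))$ by the Chinese remainder theorem.
The flattening contains $C_{ij}$, and \cref{eq:slice} gives
$K(X)=O(\nu(X)^{d^2/4})$.

Apply \cref{lem:find} to $\nu$ and run the dynamic program on the result.
By \cref{eq:K}, the branch-width of $\nu$ is always $O((1+\log\chi(f))^\gamma)$.
The answer is always correct, and the exceptional event contributes only
$2^{-N}O^*(2^N)$ to the expected time.
We arrive at the following theorem.

\begin{theorem}\label{thm:general}
  Fix $d$ and $r$.
  Given only $\theta$ and a polynomial $f$ of degree at most $d$ modulo $r$, a
  zero-error randomized algorithm computes $S_\theta(f)$ in expected time
  $O^*\bigl(2^{O((1+\log\chi(f))^{\gamma d^2/4})}\bigr)$, where $\gamma$ depends
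  only on $d$.
\end{theorem}

\section{Quantum Circuit Analysis using Cubic Rank-Width}\label{sec:app}

\subsection{Simulation of Quantum Circuits}

Let $C$ be an $n$-qubit circuit over $\mathcal Z\cup\mathcal T\cup\mathcal G$.
An amplitude $\bra aC\ket{0^n}$ is a standard SOP, so \cref{thm:main} applies to it
directly.

For probabilities, let $f(x,y)$ be the exponent with the inputs set to zero, where
$x$ are the output variables.
As in~\cite{WCYJ25}, a marginal probability is a normalized sum with exponent
$f'=f(x,y)-f(x,y')$ and some outputs pinned.
In a decomposition for $f$, give each leaf $y_i$ two children $y_i$ and $y_i'$.
At each old node, the matrix for $f'$ is an entrywise product of two matrices of
the original rank.
Hence $\chi(f')\le\max\{2,\chi(f)^2\}$.

Sampling does not need this doubling.
We use the gate-by-gate method of Bravyi, Gosset and Liu~\cite{BGL22}, whose
relevance to rank-width simulation is noted in~\cite{KK26}.
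It maintains a string $a$, initially $0^n$, that is distributed as a measurement
of the current state.
A non-branching gate at most swaps two bits of $a$.
A branching gate leaves the joint distribution of the other bits unchanged.
It is then enough to resample its own bit, in proportion to the squared moduli of
the two corresponding amplitudes of the new state.

All these moduli can be read from the single function $f$.
List all its variables as $y_1,\dots,y_N$ in order of creation, and let
$\ket{\psi_j}$ be the state just after $y_j$ is created.
The string $a$ is zero on the wires that still carry an input constant.
Let $\theta$ pin the other current wire labels to the bits of $a$, pin
$y_{j+1},\dots,y_N$ to zero, and leave the remaining variables free.
The terms contributed by later gates involve only pinned variables, so they give
a global phase.
Therefore
\[
  |S_\theta(f)|=2^{j/2}\,|\langle a\mid\psi_j\rangle|.
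\]
The resampling probabilities are algebraic numbers of fixed degree and polynomial
bit length.
They can be sampled exactly in expected polynomial time, by comparing them with a
uniform random number generated bit by bit.
On a BDD, each weighted sum takes one pass.
This yields the following.

\begin{theorem}\label{thm:sample}
  An exact sample from $C\ket{0^n}$ can be drawn with $2N$ evaluations of
  $S_\theta(f)$.
  Given only $C$, the expected time is $O^*(2^{7.5\,w(f)})$, which is polynomial in
  $\best f$ and the circuit size.
  Given a FeynmanDD for $f$, the expected time is $O^*(\size f)$.
\end{theorem}

The last bound replaces the bound $O^*(\size f^2)$ of~\cite{WCYJ25}.

\subsection{Circuit Equivalence Checking}

Two $n$-qubit circuits agree up to a global phase exactly when
$|\tr(C_0^\dagger C_1)|^2=4^n$.
Ref.~\cite{WCYJ25} expresses this trace as an SOP by identifying input and output
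variables.
Its exponent $f$ is standard, and our evaluation is exact.
Thus \cref{thm:main} decides equivalence deterministically, in time polynomial in
the circuit sizes and in $\best f$.
For other gate sets of fixed degree and modulus, \cref{thm:general} applies to
amplitudes, probabilities and traces in the same way.

\section{Comparisons with Other Width Bounds}\label{sec:compare}

We construct IQP circuits over $\mathcal Z$ on which \cref{thm:main} is stronger
than the bounds from diagram size, treewidth and the rank-width of the
phase-gadget graph.
Let $N$ be large and even, and let $k=\lfloor\log N\rfloor$.
Choose linear forms $a_s,b_t,c_{st}$ on $\F_2^N$, for $s,t\in[k]$, such that every
nontrivial combination of them has at least $2N/5$ nonzero coefficients.
Random forms have this property with high probability, by Hoeffding's inequality
and a union bound.
Put
\[
  p(z)=\sum_{s,t}a_s(z)\,c_{st}(z)\,b_t(z).
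\]
Let $\Sigma_j$ be the elementary symmetric polynomial of degree $j$.
One of $p$ and $p+\Sigma_3$, written multilinearly, contains at least half of all
cubic monomials.
Call it $p'$.
Let $\Delta$ be the diagonal circuit of Z, CZ and CCZ gates that implements
$(-1)^{p'}$.
The zero-to-zero amplitude of $\gate H^{\otimes N}\Delta\gate H^{\otimes N}$ then has
exponent $f=12p'$.

\emph{Cubic rank-width.}
For any $X$, let $U\le\F_2^X$ and $V\le\F_2^{\cX}$ be defined by the vanishing of
all $a_s$, all $b_t$ and $\Sigma_1$.
On each coset of $U\oplus V$, the polynomial $p$ is affine.
The mixed part of $\Sigma_3$ is $\Sigma_2(x)\Sigma_1(y)+\Sigma_1(x)\Sigma_2(y)$, and
both factors $\Sigma_1$ are constant on such a coset.
So $D_uD_vg=0$ on $U\times V$, and two copies of $(U,V)$ form a certificate.
Hence $w(f)\le8k+4$.

\emph{Diagram size.}
Let $X$ be the first half of any variable order.
The combinations of our forms that vanish on $\F_2^X$ form a space of dimension at
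most one.
Otherwise there would be three nonzero ones that sum to zero and are supported on
$N/2$ coordinates, and their total weight would be at most $N<6N/5$.
The same holds for $\cX$.
So the image of $(a,b,c)$ has codimension at most one on each side.

For $x\in\F_2^X$ with $a(x)=b(x)=0$, we have
\[
  p(x+y)=p(y)+a(y)^Tc(x)\,b(y)\qquad(y\in\F_2^{\cX}).
\]
Here $c(x)$ ranges over a space of $k\times k$ matrices of codimension at most one.
The values $(a(y),b(y))$ include a product of two subspaces of dimension $k-1$.
Thus $p$ has at least $2^{(k-1)^2-1}$ subfunctions at this cut.
The polynomial $\Sigma_3$ depends only on the Hamming weight modulo $4$, so it has
at most four.
It follows that $\best f\ge2^{(k-1)^2-3}$.

\emph{Graph widths.}
The graph that joins variables sharing a term has $\Omega(N^2)$ edges, and so has
treewidth $\Omega(N)$.
To obtain a graph-like SOP, write each CCZ as seven $\gate T^{\pm1}$ phases on
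parities, and express these as phase gadgets.
For every cubic monomial, the resulting graph has a gadget vertex whose neighbors
among the original variables are exactly the three variables of that monomial.

Any decomposition of this graph has a cut with between $N/3$ and $2N/3$ original
variables on each side.
At most a third of all triples lie within one side, so at least
$\frac16\binom N3$ cubic monomials cross the cut.
Greedily choose $\Omega(N)$ disjoint ones.
Each of their gadget vertices has an adjacent variable on the opposite side, and at
least half of these gadget vertices lie on a common side.
They give an identity submatrix of order $\Omega(N)$ in the cut matrix.
We collect the three estimates.

\begin{theorem}\label{thm:sep}
  There are $N$-qubit circuits over $\mathcal Z$ with $O(N^3)$ gates whose
  zero-to-zero amplitude is computed in polynomial time by the algorithm of
  \cref{thm:main}, while the FeynmanDD has size $N^{\Omega(\log N)}$ under every
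  variable order.
  Their variable graphs have treewidth $\Omega(N)$, and their phase-gadget graphs
  have rank-width $\Omega(N)$.
\end{theorem}

The rank-width bound concerns this translation and does not exclude other
preprocessing.

\section{Summary}

Cubic rank-width extends rank-width from graph-like path sums to all the gate sets
of FeynmanDD.
It determines the logarithm of the best tree bond dimension of the path tensor up
to a constant factor, and a near-optimal decomposition can be found in
single-exponential time.
As a result, the existence of a small FeynmanDD is enough for efficient amplitude
computation, sampling and equivalence checking.

Several questions remain.
First, our worst-case estimates give $O^*(\chi^{128})$ for
$\mathcal Z\cup\mathcal T$ and $O^*(\chi^{540})$ with fSim, and we have not optimized
them.
Second, we do not know whether \cref{thm:general} can be made polynomial in $\chi$.
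Finally, an unweighted sum is invariant under invertible linear changes of its
variables, and it would be useful to find a basis of nearly minimal cubic
rank-width efficiently.

\end{document}
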